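\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hq}{\widehat{\mathfrak{q}}}
\newcommand{\hOp}{\widehat{\mathcal{H}}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\Dom}{\mathfrak{D}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

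\begin{document}

\title{Expansion of the spectrum at weak disorder:\\
a proof by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borisov, Hoecker-Escuti and Veseli\'c estimated from both sides the bottom of
the almost sure spectrum of a periodic elliptic operator with a weak random
perturbation. We derive both estimates, for the same class of operators, from
one algebraic identity and without perturbation theory for eigenvalues. We also
correct the choice of the extremal coupling in the lower bound when the linear
term vanishes.
\end{abstract}

\section{Introduction}

A slightly disordered crystal is modelled by a periodic operator together with
a random perturbation of small strength $\e$. The spectrum of the sum is almost
surely a fixed set $\Sigma_\e$. Localization is expected near its lower edge,
so one needs to know where this edge lies.

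Borisov, Hoecker-Escuti and Veseli\'c \cite{BHV} treated this question for
elliptic operators of any even order and for abstract perturbations, which need
not be monotone or linear in the random variables. Their main result is an
estimate of the form
\[
\Lambda_0+\e s_*\Lambda_1+\e^2s_*^2\hL_2-C\e^3
\leqslant\inf\Sigma_\e\leqslant
\Lambda_0+\e s_*\Lambda_1+\e^2s_*^2\Lambda_2+C\e^3,
\]
with coefficients computed on one periodicity cell. It is spread over three
theorems: a description of $\Sigma_\e$, the upper bound, and the lower bound.
The \emph{aim of this note} is a simpler proof of all three.

Let us recall the closest earlier work. Upper bounds for operators on
$\ell^2(\ZZ^d)$ were obtained in \cite{BHV16}. In \cite{BHV} the set
$\Sigma_\e$ is constructed following Kirsch and Martinelli \cite{KMa,KMb}, and
the upper bound comes from a test function. For the lower bound the cells are
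decoupled by boundary conditions of Mezincescu type \cite{Mez}, and the lowest
eigenvalue of a perturbed cell operator is expanded by regular perturbation
theory. Klopp and Nakamura \cite{KN} had used Neumann decoupling for
sign-changing alloy type potentials. Later, Borisov, T\"aufer and Veseli\'c
\cite{BTV} determined $\inf\Sigma_\e$ exactly for a class of second order
operators. They need further hypotheses, and they expand both the ground state
and its energy.

We keep the test function and the decoupling of \cite{BHV}. The proof is
simpler in three respects.
\begin{itemize}
\item Both bounds follow from one identity, Lemma~\ref{lm:square}. It writes
the energy of a function on a cell as the main term, plus a square, plus a
remainder. For the upper bound we make the square vanish. For the lower bound
we let it absorb the remainder.
\item No perturbed cell operator is introduced and no eigenvalue is expanded.
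The lower bound is proved directly for the functions to which it is applied,
and these satisfy no lateral boundary conditions.
\item The description of $\Sigma_\e$ follows by extending one inequality from a
dense set of configurations. This replaces the four steps in \cite{BHV}:
measurability of resolvents, the theorem on ergodic families, transplantation
of Weyl sequences, and strong resolvent convergence.
\end{itemize}
The ideas we combine are classical. The square is the one behind Hylleraas'
variational principle for the second order energy \cite{Hyl}.
Lemma~\ref{lm:form} is a case of the theorem of Krein \cite{Kre} and Lax
\cite{Lax} on symmetrizable operators, and we prove it by the square root
argument familiar from positive functionals on Banach $*$-algebras. Dense
orbits are used in a similar way by Davies \cite{Dav} and by Damanik and
Gorodetski \cite[Appendix~B]{DG}. From \cite{BHV} we take the setting, but no
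lemma or theorem.

\section{Model and main results}

The setting, including the description of the unperturbed operators and their
domains, is that of \cite[Section~2]{BHV}. We make one change of notation: the
Bloch factor $e^{\iu\theta_0\cdot x}$ is included in the functions on the cell.
This does not affect any of the constants.

Let $\Gamma\subset\RR^d$ be a lattice of rank $d_1\geqslant1$ with linear span
$S$, and let $\Pi\subseteq\RR^d$ be a $\Gamma$-invariant domain with $C^{2m}$
boundary. Its periodicity cell $\square$ is bounded in the directions of $S$,
and the lateral boundary $\gamma_l:=\partial\square\setminus\partial\Pi$
consists of pairs of opposite faces. The symbols $(\cdot,\cdot)$ and
$\|\cdot\|$ refer to $L_2(\square)$, and an index $\Pi$ indicates $L_2(\Pi)$.
For a form $\fa$ we write $\fa[u]:=\fa(u,u)$. For a function $u$ on $\Pi$ and
$k\in\Gamma$ we put $u_k:=u(\cdot+k)|_\square$.

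Consider a uniformly elliptic expression
\[
\cA:=\sum_{|\alpha|,|\beta|\leqslant m}(-1)^{|\alpha|}
\partial^\alpha A_{\alpha\beta}\partial^\beta
\]
with bounded $\Gamma$-periodic coefficients
$A_{\alpha\beta}=\overline{A_{\beta\alpha}}\in C^{|\alpha|}(\overline\Pi)$.
It defines a self-adjoint, lower semibounded operator $\Op_0$ in $L_2(\Pi)$,
whose domain $\Dom(\Op_0)$ consists of the $u\in W_2^{2m}(\Pi)$ with
$\partial_\nu^ju=0$ on $\partial\Pi$ for $0\leqslant j<m$. Let $W$ be the
closed subspace of $W_2^{2m}(\square)$ given by the same conditions on
$\partial\square\cap\partial\Pi$. Nothing is imposed on $\gamma_l$.

The perturbation in one cell is
\[
\cL(t)=t\cL_1+t^2\cL_2+t^3\cL_3(t),\qquad |t|\leqslant t_0.
\]
Here $\cL_1,\cL_2,\cL_3(t)\colon W\to L_2(\square)$ are bounded and symmetric,
and $\cL_3(t)$ is continuous and uniformly bounded in $t$. Let $\mu$ be a
probability measure on $\RR$ whose support has minimum $s_-$ and maximum $s_+$.
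We equip $\Omega:=(\supp\mu)^\Gamma$ with the product topology and the product
measure $\PP$. For $\xi\in[s_-,s_+]^\Gamma$ define on $\Dom(\Op_0)$
\[
\Op_\e(\xi):=\Op_0+\cL_\e(\xi),\qquad (\cL_\e(\xi)u)_k:=\cL(\e\xi_k)u_k .
\]
Summation over the cells bounds $\|\cL_\e(\xi)u\|_\Pi$ by a multiple of
$\e\|u\|_{W_2^{2m}(\Pi)}$. By the closed graph theorem, therefore,
\begin{equation}\label{eq:rel}
\|\cL_\e(\xi)u\|_\Pi\leqslant c\e\big(\|\Op_0u\|_\Pi+\|u\|_\Pi\big)
\end{equation}
with $c$ independent of $\e$ and $\xi$. Throughout, $\e\geqslant0$ satisfies
$\e|s_\pm|\leqslant t_0$ and $c\e\leqslant\frac12$. Then $\Op_\e(\xi)$ is
self-adjoint by the Kato--Rellich theorem.

\begin{theorem}\label{th:as}
For $\PP$-almost every $\omega\in\Omega$ the spectrum of $\Op_\e(\omega)$ equals
\[
\Sigma_\e:=\overline{\bigcup_{N\in\NN}\ \
\bigcup_{\xi\in\Omega\ \text{$2^N\Gamma$-periodic}}\sigma(\Op_\e(\xi))}.
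\]
\end{theorem}

For $\theta\in S$ let $\Op_0(\theta)$ be the self-adjoint operator given by
$\cA$ on those $u\in W$ whose extension by $u(x+k)=e^{\iu\theta\cdot k}u(x)$,
$k\in\Gamma$, is locally in $W_2^{2m}$. We assume that
$\Lambda_0:=\inf\sigma(\Op_0)$ is a discrete eigenvalue of some
$\Op_0(\theta_0)$, with eigenspace $\mathcal N$. Let $\psi_0\in\mathcal N$ be a
normalized eigenvector of the compression of $\cL_1$ to $\mathcal N$, and let
$\Lambda_1:=(\cL_1\psi_0,\psi_0)$ be its eigenvalue. Since
$(\Lambda_1-\cL_1)\psi_0\perp\mathcal N$, we can define
$\psi_1\perp\mathcal N$ and $\Lambda_2$ by
\begin{equation}\label{eq:psi1}
(\Op_0(\theta_0)-\Lambda_0)\psi_1=(\Lambda_1-\cL_1)\psi_0,\qquad
\Lambda_2:=(\cL_2\psi_0,\psi_0)+(\cL_1\psi_1,\psi_0).
\end{equation}

\begin{theorem}\label{th:up}
For every $\xi\in[s_-,s_+]^\Gamma$,
\begin{equation}\label{eq:incl}
\sigma(\Op_\e(\xi))\subseteq
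\big\{\lambda\in\RR:\ \dist(\lambda,\sigma(\Op_0))\leqslant2c\e(|\lambda|+1)\big\}.
\end{equation}
For every choice of $\theta_0,\psi_0$ as above and every $s\in\supp\mu$,
\begin{equation}\label{eq:up}
\inf\Sigma_\e\leqslant\Lambda_0+\e s\Lambda_1+\e^2s^2\Lambda_2
+\frac{\e^3s^3\Lambda_3(\e s)}{1+\e^2s^2\|\psi_1\|^2},
\end{equation}
where $\Lambda_3$ is the continuous real function
\begin{align*}
\Lambda_3(t):={}&\big((\cL_1+t\cL_2-\Lambda_1-t\Lambda_2)\psi_1,\psi_1\big)
+2\RE(\cL_2\psi_0,\psi_1)\\
&+\big(\cL_3(t)(\psi_0+t\psi_1),\psi_0+t\psi_1\big).
\end{align*}
\end{theorem}

In particular, \eqref{eq:up} holds for all the minimizing triples considered in
\cite{BHV}.

Next we introduce on $W$ the bounded Hermitian form
\[
\fq(u,v):=\sum_{|\alpha|,|\beta|\leqslant m}
(A_{\alpha\beta}\partial^\beta u,\partial^\alpha v)-\Lambda_0(u,v).
\]
It splits the energy of $u\in\Dom(\Op_0)$ into contributions of the cells:
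\begin{equation}\label{eq:cells}
\big((\Op_\e(\xi)-\Lambda_0)u,u\big)_\Pi
=\sum_{k\in\Gamma}\Big(\fq[u_k]+(\cL(\e\xi_k)u_k,u_k)\Big).
\end{equation}
The lower bound is stated in terms of the boundary operators $\cB_j$, of order
at most $j$, in Green's formula
\[
((\cA-\Lambda_0)u,v)=\fq(u,v)
+\sum_{j=1}^m(\cB_{2m-j}u,\cB_{j-1}v)_{L_2(\gamma_l)},\qquad u,v\in W.
\]
This formula alone does not determine the $\cB_j$. It is understood, here and
in the periodicity argument of \cite[Section~6]{BHV}, that one integrates by
parts in the same way on opposite faces. These faces carry the same
coefficients $A_{\alpha\beta}$ and opposite outer normals. Thus, on passing to
the opposite face, one of $\cB_{2m-j}$, $\cB_{j-1}$ changes sign and the other
is unchanged.

\begin{itemize}
\item[(A1)] For $1\leqslant j\leqslant m$ the function
$b_j:=\cB_{2m-j}\psi_0/\cB_{j-1}\psi_0$, taken to be zero where the denominator
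vanishes, is real and continuous, and $\cB_{2m-j}-b_j\cB_{j-1}$ has
coefficients in $C^j(\gamma_l)$.
\end{itemize}
Put
\begin{equation}\label{eq:hq}
\hq(u,v):=\fq(u,v)+\sum_{j=1}^m(b_j\cB_{j-1}u,\cB_{j-1}v)_{L_2(\gamma_l)},
\end{equation}
again a bounded Hermitian form on $W$. As in \cite{BHV}, $\hOp_0$ is the
self-adjoint realization of $\cA$ on the functions $u\in W$ with
$\cB_{2m-j}u=b_j\cB_{j-1}u$ on $\gamma_l$ for all $j$. By Green's formula,
\begin{equation}\label{eq:rep}
\hq(u,v)=((\hOp_0-\Lambda_0)u,v),\qquad u\in\Dom(\hOp_0),\quad v\in W,
\end{equation}
and $\hq$ is the restriction to $W$ of the closed form of $\hOp_0-\Lambda_0$.
\begin{itemize}
\item[(A2)] $\inf\sigma(\hOp_0)=\Lambda_0$, and this is a simple eigenvalue.
\end{itemize}
A simple eigenvalue is understood to be isolated, which is how (A2) is used in
\cite{BHV}. We check in Section~\ref{s:low} that the eigenfunction is $\psi_0$.
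Hence we can define $\hpsi_1\perp\psi_0$ and $\hL_2$ by
\begin{equation}\label{eq:hpsi1}
(\hOp_0-\Lambda_0)\hpsi_1=(\Lambda_1-\cL_1)\psi_0,\qquad
\hL_2:=(\cL_2\psi_0,\psi_0)+(\cL_1\hpsi_1,\psi_0).
\end{equation}

\begin{theorem}\label{th:low}
Assume {\rm(A1)} and {\rm(A2)}. Let $s_*$ be a point of $\supp\mu$ which
minimizes $s\Lambda_1$ if $\Lambda_1\neq0$, and which minimizes $s^2\hL_2$ if
$\Lambda_1=0$. There is a constant $C$ such that for all sufficiently small
$\e\geqslant0$
\begin{equation}\label{eq:low}
\inf\Sigma_\e\geqslant\Lambda_0+\e s_*\Lambda_1+\e^2s_*^2\hL_2-C\e^3.
\end{equation}
\end{theorem}

Together with \eqref{eq:up} for $s=s_*$, this determines $\inf\Sigma_\e$ up to
$O(\e^2)$, and up to $O(\e^3)$ if $\hL_2=\Lambda_2$.

\begin{remark}
In \cite{BHV}, $s_*$ is an endpoint $s_\pm$ which minimizes $s\Lambda_1$. For
$\Lambda_1\neq0$ this is our $s_*$. For $\Lambda_1=0$ it allows either
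endpoint, and with that freedom \eqref{eq:low} is false, as the next section
shows. The argument in \cite{BHV} actually yields the minimum of
$\e s\Lambda_1+\e^2s^2\hL_2$ over $s\in[s_-,s_+]$, and Theorem~\ref{th:low} is
always at least as strong as that. Our $s_*$ can be taken to be an endpoint
unless $\Lambda_1=0$, $\hL_2>0$ and $s_-<0<s_+$.
\end{remark}

\section{Examples}

The following two examples explain the choice of $s_*$ and are not used in the
proofs. In both, $\Op_0=-d^2/dx^2$ on $\RR$ and $\square=(0,1)$. Then
$\Lambda_0=0$, $\psi_0=1$, and $\hOp_0$ is the Neumann Laplacian, so (A1) and
(A2) hold.

First let $\cL(t)=t^2I$ and $\supp\mu=[-1,1]$. All the operators $\Op_\e(\xi)$
are non-negative and $\Op_\e(0)=\Op_0$, so $\inf\Sigma_\e=0$. Since
$\Lambda_1=0$ and $\hL_2=1$, inequality \eqref{eq:low} fails with either
endpoint in place of $s_*$.

The second example shows that $s_*$ cannot be chosen by minimizing
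$s^2\Lambda_2$, which is the natural rule for the upper bound. Let $\cL(t)$ be
multiplication by $2\pi t\sin2\pi x+\frac34t^2$, and let $\supp\mu=\{0,1\}$.
Then $\Lambda_1=0$, $\psi_1'=-\cos2\pi x$ and
$\Lambda_2=\frac34-\|\psi_1'\|^2=\frac14$. The rule would select $s=0$ and give
$\inf\Sigma_\e\geqslant-C\e^3$. Now regard the configuration
$\dots,1,0,1,0,\dots$ as a constant one for the cell $(0,2)$. For this cell
$\sqrt2\,\psi_1'$ equals $\frac12-\cos2\pi x$ on $(0,1)$ and $-\frac12$ on
$(1,2)$, so the second order coefficient is $\frac38-\frac12$. The proof of
\eqref{eq:up} then gives $\inf\Sigma_\e\leqslant-\frac18\e^2+O(\e^3)$.

\section{Proof of Theorem~\ref{th:as}}

For fixed $u\in\Dom(\Op_0)$ the map $\xi\mapsto\Op_\e(\xi)u$ is continuous on
$\Omega$, by dominated convergence in the sum
$\sum_k\|(\cL(\e\xi_k)-\cL(\e\xi_k'))u_k\|^2$. For $X\subseteq\Omega$ let $F_X$
be the closure of $\bigcup_{\xi\in X}\sigma(\Op_\e(\xi))$. By the spectral
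theorem,
\[
\|(\Op_\e(\xi)-\lambda)u\|_\Pi\geqslant\dist(\lambda,F_X)\|u\|_\Pi,
\qquad\lambda\in\RR,\quad u\in\Dom(\Op_0),
\]
for all $\xi\in X$. If $X$ is dense, this extends by continuity to all
$\xi\in\Omega$ and shows that $\sigma(\Op_\e(\xi))\subseteq F_X$. Hence
\emph{$F_X=F_\Omega$ for every dense set $X$}.

The configurations which are $2^N\Gamma$-periodic for some $N$ are dense, so
$\Sigma_\e=F_\Omega$. The set of lattice translates of $\omega$ is also dense,
for almost every $\omega$. Indeed, $\Omega$ has a countable base of non-empty
open cylinder sets. Each has positive probability and infinitely many
independent translates, so almost surely it contains a translate of $\omega$.
Translates of $\omega$ give unitarily equivalent operators. Therefore
$\sigma(\Op_\e(\omega))=F_\Omega$ almost surely. \qed

\section{Upper bound on $\inf\Sigma_\e$: Proof of Theorem~\ref{th:up}}

We begin with the identity on which both bounds rest.

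\begin{lemma}\label{lm:square}
Let $\fa$ be a Hermitian form on a subspace $V\subseteq W$ with $\psi_0\in V$
and $\fa(\psi_0,\cdot)=0$. Put $V_\perp:=\{v\in V:(v,\psi_0)=0\}$. Suppose that
$\eta\in V_\perp$ satisfies
\[
\fa(\eta,v)=-(\cL_1\psi_0,v)\quad\text{for all }v\in V_\perp,
\]
and let $\kappa:=(\cL_2\psi_0,\psi_0)+(\cL_1\eta,\psi_0)$. Then $\kappa$ is
real, and for $u=\psi_0+tv$ with $v\in V_\perp$, $|t|\leqslant t_0$,
\begin{equation}\label{eq:square}
\fa[u]+(\cL(t)u,u)=(t\Lambda_1+t^2\kappa)\|u\|^2+t^2\fa[v-\eta]+t^3r_t(v),
\end{equation}
where
\[
r_t(v):=\big((\cL_1+t\cL_2-\Lambda_1-t\kappa)v,v\big)
+2\RE(\cL_2\psi_0,v)+(\cL_3(t)u,u).
\]
\end{lemma}

\begin{proof}
The hypothesis with $v=\eta$ gives
\begin{equation}\label{eq:kappa}
\kappa=(\cL_2\psi_0,\psi_0)-\fa[\eta]\in\RR .
\end{equation}
The left hand side of \eqref{eq:square} expands to
\begin{align*}
t\Lambda_1&+t^2\big\{\fa[v]+2\RE(\cL_1\psi_0,v)+(\cL_2\psi_0,\psi_0)\big\}\\
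&+t^3\big\{((\cL_1+t\cL_2)v,v)+2\RE(\cL_2\psi_0,v)+(\cL_3(t)u,u)\big\}.
\end{align*}
The first bracket equals
$\fa[v]-2\RE\fa(\eta,v)+\fa[\eta]+\kappa=\fa[v-\eta]+\kappa$. It remains to
multiply $t\Lambda_1+t^2\kappa$ by $1=\|u\|^2-t^2\|v\|^2$.
\end{proof}

On $V=\Dom(\Op_0(\theta_0))$ the boundary terms of opposite faces in Green's
formula cancel, so $\fq(u,v)=((\Op_0(\theta_0)-\Lambda_0)u,v)$ there. By
\eqref{eq:psi1} the lemma applies with $\fa=\fq$, $\eta=\psi_1$ and
$\kappa=\Lambda_2$. Take $t=\e s$ and $v=\psi_1$. The square vanishes, and
$\phi:=\psi_0+t\psi_1$ satisfies
\begin{equation}\label{eq:quot}
\frac{\fq[\phi]+(\cL(t)\phi,\phi)}{\|\phi\|^2}
=t\Lambda_1+t^2\Lambda_2+\frac{t^3\Lambda_3(t)}{1+t^2\|\psi_1\|^2}.
\end{equation}

Extend $\phi$ to $\Pi$ by $\phi(x+k)=e^{\iu\theta_0\cdot k}\phi(x)$. Fix a
non-zero $\chi\in C_0^\infty(S)$, extended to $\RR^d$ so as to be constant
along $S^\perp$, and let $u(x):=\chi(\delta x)\phi(x)$ with small $\delta>0$.
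Then $u\in\Dom(\Op_0)$, and
\[
u_k=\chi(\delta k)e^{\iu\theta_0\cdot k}\phi+O(\delta)\quad\text{in }W,
\]
uniformly in $k$. Only $O(\delta^{-d_1})$ cells contribute, while
$\sum_k|\chi(\delta k)|^2$ is of exact order $\delta^{-d_1}$. Let $\xi$ be the
constant configuration $s$. By \eqref{eq:cells}, the quotient
$((\Op_\e(\xi)-\Lambda_0)u,u)_\Pi/\|u\|_\Pi^2$ differs from \eqref{eq:quot} by
$O(\delta)$. It is at least $\inf\Sigma_\e-\Lambda_0$, because
$\sigma(\Op_\e(\xi))\subseteq\Sigma_\e$. Letting $\delta\to0$ proves
\eqref{eq:up}.

Now let $\xi$ be arbitrary, $\lambda\in\RR$, and $u\in\Dom(\Op_0)$ with
$\|u\|_\Pi=1$. From \eqref{eq:rel} and $c\e\leqslant\frac12$ we get
\[
\tfrac12\dist(\lambda,\sigma(\Op_0))
\leqslant(1-c\e)\|(\Op_0-\lambda)u\|_\Pi
\leqslant\|(\Op_\e(\xi)-\lambda)u\|_\Pi+c\e(|\lambda|+1).
\]
If $\lambda\in\sigma(\Op_\e(\xi))$, the last norm can be made arbitrarily
small. This proves \eqref{eq:incl}. \qed

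\begin{remark}
Let $c_1$ be the distance from $\Lambda_0$ to the rest of
$\sigma(\Op_0(\theta_0))$. If $\cL_2\leqslant0$, then \eqref{eq:kappa} gives
$\Lambda_2\leqslant-\fq[\psi_1]\leqslant-c_1\|\psi_1\|^2$. This is the
corollary on quadratic expansion in \cite{BHV}.
\end{remark}

\section{Lower bound on $\inf\Sigma_\e$: Proof of Theorem~\ref{th:low}}
\label{s:low}

We first decouple the cells. Let $x$ and $x+h$, $h\in\Gamma$, lie on opposite
faces. On passing from $x$ to $x+h$, the numerator and the denominator of $b_j$
both gain the factor $e^{\iu\theta_0\cdot h}$, and exactly one of them changes
sign. So $b_j(x+h)=-b_j(x)$. For $u\in\Dom(\Op_0)$ the traces from neighbouring
cells agree, so $|\cB_{j-1}u_k(x+h)|=|\cB_{j-1}u_{k+h}(x)|$. Hence the boundary
terms in \eqref{eq:hq} cancel in pairs:
\begin{equation}\label{eq:cancel}
\sum_{k\in\Gamma}\hq[u_k]=\sum_{k\in\Gamma}\fq[u_k],\qquad u\in\Dom(\Op_0).
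\end{equation}
In the same way $\hq[\psi_0]=\fq[\psi_0]=0$. By (A2) we have
$\hOp_0-\Lambda_0\geqslant0$, so $\hq\geqslant0$ and $\psi_0$ spans the kernel
of $\hOp_0-\Lambda_0$.

The next lemma controls the remainder in \eqref{eq:square}. Let
$W_\perp:=\{v\in W:(v,\psi_0)=0\}$, with the norm of $W$.

\begin{lemma}\label{lm:form}
There is a constant $g$ such that every bounded symmetric
$K\colon W\to L_2(\square)$ satisfies
\[
|(Kv,v)|\leqslant g\,\|K\|_{W\to L_2(\square)}\,\hq[v],\qquad v\in W_\perp.
\]
\end{lemma}

\begin{proof}
Let $G$ be the inverse of $\hOp_0-\Lambda_0$ on $\{\psi_0\}^\perp$, extended by
$G\psi_0=0$. It maps $L_2(\square)$ into $W_\perp$, with a finite norm $g$ by
the closed graph theorem. By \eqref{eq:rep}, the operator $T:=GK$ on $W_\perp$
satisfies
\[
\hq(Tv,w)=(Kv,w)=(v,Kw)=\hq(v,Tw).
\]
Let $\tau$ be real with $|\tau|\,g\,\|K\|_{W\to L_2(\square)}<1$. The binomial
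series for $R:=(I-\tau T)^{1/2}$ converges in the operator norm on $W_\perp$
and has real coefficients. Since $\hq$ is continuous on $W$, the operator $R$
is also symmetric with respect to $\hq$. Therefore
\[
\hq[v]-\tau(Kv,v)=\hq(R^2v,v)=\hq[Rv]\geqslant0.
\]
This holds for all such $\tau$, of either sign, which proves the lemma.
\end{proof}

By \eqref{eq:rep} and \eqref{eq:hpsi1}, Lemma~\ref{lm:square} applies with
$V=W$, $\fa=\hq$, $\eta=\hpsi_1$ and $\kappa=\hL_2$. The remainder is
\[
r_t(v)=(K_tv,v)+2\RE(f_t,v)+(\cL_3(t)\psi_0,\psi_0),
\]
where the symmetric operators
$K_t:=\cL_1+t\cL_2+t^2\cL_3(t)-\Lambda_1-t\hL_2$ from $W$ to $L_2(\square)$ and
the vectors $f_t:=(\cL_2+t\cL_3(t))\psi_0$ are bounded uniformly in $t$. We use
$2|(f_t,v)|\leqslant\|f_t\|^2+\|v\|^2$, then Lemma~\ref{lm:form} for $K_t$ and
for the identity, and finally
$\hq[v]\leqslant2\hq[v-\hpsi_1]+2\hq[\hpsi_1]$. This gives a constant $M>0$
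with
\[
|r_t(v)|\leqslant M\big(1+\hq[v-\hpsi_1]\big),
\qquad v\in W_\perp,\quad|t|\leqslant t_0.
\]
If also $|t|\leqslant1/M$, the last two terms of \eqref{eq:square} thus add up
to at least $-M|t|^3$. Since $\|u\|\geqslant1$, we obtain
\begin{equation}\label{eq:onecell}
\hq[u]+(\cL(t)u,u)\geqslant\big(t\Lambda_1+t^2\hL_2-M|t|^3\big)\|u\|^2
\end{equation}
for all $u\in\psi_0+tW_\perp$. For $t\neq0$ the multiples of these functions
include every $u\in W$ with $(u,\psi_0)\neq0$. By homogeneity and continuity,
\eqref{eq:onecell} holds on all of $W$. For $t=0$ it just says that
$\hq\geqslant0$.

Let $\e$ be small, $\xi\in\Omega$ and $u\in\Dom(\Op_0)$. Apply
\eqref{eq:onecell} to $u_k$ with $t=\e\xi_k$ and sum over $k$. By
\eqref{eq:cells} and \eqref{eq:cancel},
\[
\inf\sigma(\Op_\e(\xi))\geqslant
\Lambda_0+\min_{s\in\supp\mu}\big(\e s\Lambda_1+\e^2s^2\hL_2\big)-C\e^3,
\qquad C:=M\max\{|s_-|,|s_+|\}^3.
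\]
The minimum is attained at $s_*$. For $\Lambda_1=0$ this is the definition of
$s_*$. For $\Lambda_1\neq0$ and small $\e$ it holds because
$\Lambda_1+2\e s\hL_2$ has the sign of $\Lambda_1$ throughout $[s_-,s_+]$.
Since $\xi$ is arbitrary, \eqref{eq:low} follows. \qed

\end{document}
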